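\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{geometry}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\nul}{\mathsf{null}}
\newcommand{\meager}{\mathsf{meager}}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\UKT}{\mathrm{UKT}}
\newcommand{\SSH}{\mathrm{SSH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\renewcommand{\subset}{\subseteq}
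\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{convention*}{Convention}

\title{Keisler's Theorem over $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Keisler--Shelah theorem, elementarily equivalent countable structures have isomorphic ultrapowers over an index set of size $\frakc$, and it is consistent that a countable index set is not enough. We prove that if $\frakc<\aleph_\omega$, then $\omega_1$ is enough, and one ultrafilter works for all pairs of structures in countable languages. Nothing is assumed about $2^{\aleph_1}$ or about the cardinal invariants of the continuum. If there is no inner model with a measurable cardinal, the same holds for $\frakc\le\aleph_{\omega_2}$, and an index set of size less than $\frakc$ is enough whenever $\CH$ fails. The results also hold for separable metric structures.
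\end{abstract}

\maketitle

\section{Introduction}

Two structures are elementarily equivalent exactly when they have isomorphic ultrapowers. We ask how large the index set has to be when the structures are countable. Keisler \cite{keisler} showed that an infinite cardinal $\kappa$ is large enough if $2^\kappa=\kappa^+$. Shelah \cite{shelah71} removed the assumption on cardinal arithmetic, at the price of an index set of size $\frakc=2^{\aleph_0}$. Later he showed that $\omega$ is consistently too small \cite{shelah92}. This paper is about the cardinals between these two bounds.

\begin{convention*}
Ultrafilters are nonprincipal and structures are nonempty. A $\sigma$-ideal is proper and contains the singletons.
\end{convention*}

\begin{defi}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $\KT^\kappa$ states that for all countable structures $\cA\equiv\cB$ in a countable language, some ultrafilter $U$ over $\kappa$ satisfies $\cA^\kappa/U\simeq\cB^\kappa/U$.
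\item $\UKT^\kappa$ states that for every family of at most $\frakc$ pairs $\cA\equiv\cB$ of countable structures, in languages of any size, a single uniform ultrafilter $U$ over $\kappa$ satisfies $\cA^\kappa/U\simeq\cB^\kappa/U$ for all pairs in the family.
\end{enumerate}
\end{defi}

Up to isomorphism and renaming of symbols, there are only $\frakc$ pairs as in (1). So $\UKT^\kappa$ gives one ultrafilter for all of them.

The statement $\KT^{\aleph_0}$ is called $\KT(\aleph_0)$ by Goto \cite{goto}, and it depends on the cardinal invariants of the continuum. It follows from $\cov(\meager)=\frakc$ by an argument of Golshani and Shelah \cite{gs}. Goto proved that it implies $\cov(\nul)\le\frakd$, so it already fails in the random model with $\frakc=\aleph_2$. Our main theorem shows that, for $\frakc<\aleph_\omega$, every such obstruction disappears at the next cardinal.

\begin{thm}\label{main}
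$\frakc<\aleph_\omega$ implies $\UKT^{\aleph_1}$.
\end{thm}

By Goto's theorem, $\aleph_1$ cannot be lowered here. For larger values of $\frakc$ we use Shelah's Strong Hypothesis $\SSH$, which says that $\operatorname{pp}(\lambda)=\lambda^+$ for all singular $\lambda$. It holds if there is no inner model with a measurable cardinal, by the covering lemma \cite{dj}.

\begin{thm}\label{mainssh}
Assume $\SSH$. Then $\UKT^\kappa$ holds for a regular cardinal $\kappa$ such that $\kappa=\aleph_1$ or $\aleph_\kappa<\frakc$. Moreover:
\begin{enumerate}
\item If $\frakc\le\aleph_{\omega_2}$, then $\UKT^{\aleph_1}$ holds.
\item If $\CH$ fails, then $\UKT^\kappa$ holds for some $\kappa<\frakc$.
\end{enumerate}
\end{thm}

Both theorems come from the study of one cardinal invariant $\rho$, defined in Section \ref{sec:rho}. It satisfies
\[
\aleph_2\le\frakr(\omega_1)\le\rho\le\cf(\omega^{\omega_1},\le)\le2^{\aleph_1}.
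\]
Here $\frakr(\omega_1)$ is the reaping number of $\omega_1$, and $\omega^{\omega_1}$ is ordered pointwise. We write $\cf([\lambda]^{\le\kappa})$ for the cofinality of $[\lambda]^{\le\kappa}$ under inclusion.

\begin{thm}\label{mainzfc}
If $\UKT^{\aleph_1}$ fails, then $\rho$ is singular and $\rho<\cf([\frakc]^{\le\aleph_1})\le 2^{\aleph_1}$.
\end{thm}

We have not been able to remove this singular case, so we do not know whether $\KT^{\aleph_1}$ is a theorem of $\ZFC$. Figure \ref{fig} places the results next to the known ones.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1,yscale=1.1]
\node (a) at (-3.4,0) {$\frakc<\aleph_\omega$};
\node (b) at (-0.6,0) {$\SSH\land\frakc\le\aleph_{\omega_2}$};
\node (c) at (2.4,0) {$\rho$ is regular};
\node (u) at (-0.6,-1.3) {$\UKT^{\aleph_1}$};
\node (k1) at (-0.6,-2.6) {$\KT^{\aleph_1}$};
\node (m) at (5.8,0) {$\cov(\meager)=\frakc$};
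\node (k0) at (5.8,-1.3) {$\KT^{\aleph_0}$};
\node (n) at (5.8,-2.6) {$\cov(\nul)\le\frakd$};
\draw[->,line width=0.6mm] (a)--(u);
\draw[->,line width=0.6mm] (b)--(u);
\draw[->,line width=0.6mm] (c)--(u);
\draw[->] (u)--(k1);
\draw[->] (m)--(k0);
\draw[->] (k0)--(k1);
\draw[->] (k0)--(n);
\end{tikzpicture}
\caption{The thick arrows are proved here.}
\label{fig}
\end{figure}

The usual method builds the ultrafilter and the isomorphism together, and answers each function by a generic one. The answers come from an independent family in \cite{shelah71}, and from Cohen reals in \cite{gs} and \cite[Section 5]{goto}. Section \ref{sec:resp} puts this method in an abstract form. Treating the functions from $\omega_1$ to $\omega$ one at a time would need an answer that is generic over any fewer than $2^{\aleph_1}$ of them. This would give $\cf(\omega^{\omega_1},\le)=2^{\aleph_1}$, and whether that equality can fail was asked by Jech and Prikry \cite{jp}.

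We avoid their question by answering all $2^{\aleph_1}$ functions in $\rho$ stages, even when $\rho<2^{\aleph_1}$. One cardinal measures how long generic answers exist, and another measures how many stages are needed. The key point is that passing to a Fubini square raises the first to at least the old value of the second (Lemma \ref{square}). Along the Fubini powers the two therefore have the same supremum. The closure argument in Theorem \ref{regular} was suggested by a theorem of Kunen, van Mill and Mills \cite{kvmm} on nowhere dense P-sets.

We end the section with the standard facts that we use. In each round of the \emph{Ehrenfeucht--Fra\"iss\'e game} on sets $A$ and $B$, player I chooses an element on one side and player II answers on the other side. The \emph{outcome} of a play is the set of pairs in $A\times B$ so obtained.

\begin{fact}[{\cite[Section 3.3]{hodges}}]\label{ef}
Let $\cA\equiv\cB$ be structures in a finite relational language, and let $m\in\omega$. Then II has a strategy in the game with $m$ rounds all of whose outcomes are partial isomorphisms.
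\end{fact}

\begin{fact}[{Hewitt--Marczewski--Pondiczery, \cite[Theorem 2.3.15]{engelking}}]\label{hmp}
Let $Z$ be a nonempty countable set. There are functions $G_z\colon\omega\to Z$ for $z<\frakc$ such that for every finite $E\subset\frakc$ and every $t\colon E\to Z$, some $n$ satisfies $G_z(n)=t(z)$ for all $z\in E$.
\end{fact}

\begin{fact}[\cite{skeptics}]\label{ssh}
$\SSH$ implies $\cf([\lambda]^{\le\kappa})\le\lambda^+$ whenever $\lambda$ is singular and $\kappa<\lambda$.
\end{fact}

\section{Response sequences and $\UKT^\kappa$}\label{sec:resp}

This section reduces $\UKT^\kappa$ to a combinatorial statement about functions into $\omega$.

\begin{defi}\label{resp}
A \emph{response sequence} on an infinite set $I$ is a sequence $\langle q_\delta:\delta<\theta\rangle$ in $\omega^I$, together with a map $\st\colon\omega^I\to\theta$, that has the following property. Let $F\subset\omega^I$ be finite, and put $F_\delta=\{f\in F:\st(f)\le\delta\}$. For each $\delta\in\st[F]$, let $r_\delta\colon\omega^{F_\delta}\to\omega$ be any function. Then the set
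\begin{equation}\label{good}
\{i\in I:(\forall\delta\in\st[F])\ q_\delta(i)=r_\delta(\langle f(i):f\in F_\delta\rangle)\}\tag{$*$}
\end{equation}
has size $|I|$. We call $\st(f)$ the \emph{stage} of $f$.
\end{defi}

Thus $q_\delta$ can react in any prescribed way to finitely many functions of stage at most $\delta$. There is no bound on the number of functions that share a stage.

\begin{defi}
A \emph{game triple} is a triple $(A,B,\cW)$, where $A,B\subset\omega$ are nonempty and $\cW$ is a nonempty family of subsets of $[A\times B]^{<\omega}$, such that:
\begin{enumerate}
\item each $W\in\cW$ is closed under subsets;
\item the intersection of two members of $\cW$ contains a member of $\cW$;
\item for all $W\in\cW$ and $m\in\omega$, II has a strategy in the game on $A$ and $B$ with $m$ rounds all of whose outcomes lie in $W$.
\end{enumerate}
For finite $S\subset A^I\times B^I$ and $i\in I$, put $S(i)=\{(f(i),g(i)):(f,g)\in S\}$.
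\end{defi}

By (1), a strategy as in (3) also keeps the outcomes of shorter plays in $W$.

\begin{lem}\label{games}
Suppose that $I$ carries a response sequence, and let $(A_z,B_z,\cW_z)$ be game triples for $z<\frakc$. Then there are a uniform ultrafilter $U$ over $I$ and relations $R_z$ with domain $A_z^I$ and range $B_z^I$ such that
\[
Y(z,S,W):=\{i\in I:S(i)\in W\}\in U
\]
for all $z<\frakc$, all finite $S\subset R_z$ and all $W\in\cW_z$.
\end{lem}

\begin{proof}
Let $Z$ be the set of pairs $(u,v)$ of finite partial functions from $\omega$ to $\omega$, and take the functions $G_z$ from Fact \ref{hmp}.

For $f\in A_z^I$, define $\Phi_z(f)\in B_z^I$ as follows. Given $i\in I$, let $(u,v)=G_z(q_{\st(f)}(i))$. Put $\Phi_z(f)(i)=u(f(i))$ if this is defined and belongs to $B_z$, and put $\Phi_z(f)(i)=\min B_z$ otherwise. For $g\in B_z^I$, define $\Psi_z(g)\in A_z^I$ in the same way, using the second coordinate of $G_z(q_{\st(g)}(i))$. Let
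\[
R_z=\{(f,\Phi_z(f)):f\in A_z^I\}\cup\{(\Psi_z(g),g):g\in B_z^I\}.
\]

It is enough to show that any finitely many of the sets $Y(z,S,W)$ have an intersection of size $|I|$. By conditions (1) and (2), we may assume that these sets are $Y(z,S_z,W_z)$ for $z$ in a finite set $E$.

Assign a \emph{move} to each pair in $S_z$. The move of $(f,\Phi_z(f))$ is $f$ on the left side, and the move of $(\Psi_z(g),g)$ is $g$ on the right side. If a pair has both forms, choose one. Let $F$ be the set of all functions that occur as moves. For each $z\in E$, list the moves of $S_z$ in order of nondecreasing stage, and fix a strategy $\sigma_z$ for $W_z$ and $|S_z|$ rounds.

Let $a\in\omega^F$ have the form $\langle f(i):f\in F\rangle$ for some $i$. For each $z\in E$, we run the following play. Player I goes through the list of moves of $S_z$. For a move $f$, he plays $a(f)$ on the side of that move, unless he has already played this element on this side for a move of the same stage. Player II follows $\sigma_z$.

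For $\delta\in\st[F]$, let $u_{z,\delta}$ send each element played by I on the left at stage $\delta$ to the answer of II. Define $v_{z,\delta}$ likewise for the right side. These are finite partial functions, and they depend only on $a\res F_\delta$. So we can define $r_\delta(a\res F_\delta)$ to be the least $n$ with
\[
G_z(n)=(u_{z,\delta},v_{z,\delta})\quad\text{for all }z\in E.
\]
At all other arguments, let $r_\delta$ be $0$.

Now take $i$ in the set \eqref{good}, and put $a=\langle f(i):f\in F\rangle$. By the definitions of $\Phi_z$ and $\Psi_z$, the set $S_z(i)$ is the outcome of the play for $z$ and $a$. Hence $S_z(i)\in W_z$ for every $z\in E$. There are $|I|$ such points $i$.
\end{proof}

\begin{thm}\label{iso}
If a set of size $\kappa$ carries a response sequence, then $\UKT^\kappa$ holds.
\end{thm}

\begin{proof}
Let $\cA_z\equiv\cB_z$ for $z<\frakc$ be the given pairs. We may assume that their universes $A_z,B_z$ are subsets of $\omega$. Replacing functions and constants by their graphs, we may also assume that the languages are relational. For a finite sublanguage $L$, let $W_L$ be the set of finite partial isomorphisms between the $L$-reducts of $\cA_z$ and $\cB_z$. Let $\cW_z$ be the family of these sets. By Fact \ref{ef}, $(A_z,B_z,\cW_z)$ is a game triple.

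Take $U$ and $R_z$ from Lemma \ref{games}. The relation $\{([f]_U,[g]_U):(f,g)\in R_z\}$ preserves equality and every relation symbol, in both directions. Its domain and range are the two ultrapowers. So it is an isomorphism.
\end{proof}

\begin{thm}\label{metric}
Suppose that a set of size $\kappa\le\frakc$ carries a response sequence. Then there is an ultrafilter $U$ over $\kappa$ such that any two elementarily equivalent separable metric structures in a countable language, in the sense of \cite{bbhu}, have isomorphic $U$-ultrapowers.
\end{thm}

\begin{proof}
There are at most $\frakc$ such pairs $\cA\equiv\cB$ up to isomorphism. For each of them take countable dense subsets $A$ and $B$, identified with subsets of $\omega$. For a finite set $\Gamma$ of atomic formulas and $\varepsilon>0$, let $W_{\Gamma,\varepsilon}$ consist of the finite $p\subset A\times B$ such that $|\varphi^\cA(\bar a)-\varphi^\cB(\bar b)|<\varepsilon$ whenever $\varphi\in\Gamma$ and all $(a_j,b_j)$ lie in $p$.

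We recall why II has the required strategies. Let $\Delta$ be a finite set of formulas in $\bar x,y$, and let $\eta>0$. Let $\Delta'$ consist of the formulas $\inf_y\max_{\psi\in\Delta}|\psi(\bar x,y)-t_\psi|$, where $t$ ranges over a finite $\eta/3$-net of the possible vectors of values. Suppose that $\bar a$ and $\bar b$ agree within $\eta/3$ on $\Delta'$. Then any move can be answered in $A$ or $B$ so that the extended tuples agree within $\eta$ on $\Delta$. Start with all instances of $\Gamma$ in $m$ variables and apply this step $m$ times. We reach a set of sentences, and $\cA$ and $\cB$ agree on these.

So the sets $W_{\Gamma,\varepsilon}$ give a game triple, and Lemma \ref{games} applies. Since $\kappa\le\frakc$, the ultrafilter $U$ is countably incomplete. Hence every element of the two metric ultrapowers has a representative in $A^\kappa$ or $B^\kappa$ respectively. The relation given by the lemma preserves the values of all atomic formulas, including the metric. So it induces an isomorphism.
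\end{proof}

All our instances of $\UKT^\kappa$ come from response sequences. Therefore Theorems \ref{main} and \ref{mainssh} also hold for separable metric structures in countable languages.

\section{The cardinal $\rho$}\label{sec:rho}

Here we define two invariants of a $\sigma$-ideal and compare them along Fubini powers.

\begin{defi}
Let $J$ be a $\sigma$-ideal on $I$. The members of $J^+=\cP(I)\setminus J$ are called \emph{positive}. Let $X\in J^+$.
\begin{enumerate}
\item A set $Y\subset I$ \emph{splits} $X$ if $X\cap Y$ and $X\setminus Y$ are positive. A function $q\in\omega^I$ \emph{fully splits} $X$ if $X\cap q^{-1}\{n\}$ is positive for every $n$.
\item A function $f\in\omega^I$ is \emph{almost bounded} (\emph{almost constant}) on $X$ if it is bounded (constant) on $X\setminus N$ for some $N\in J$.
\item $\frakr(J)$ is the least size of a family $\cF\subset J^+$ such that no set splits all members of $\cF$.
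\item $\frakl(J)$ is the least size of a family $\cF\subset J^+$ such that every $f\in\omega^I$ is almost bounded on some member of $\cF$.
\item For $Z\subset I\times I$, put $Z_\alpha=\{\beta:(\alpha,\beta)\in Z\}$. The \emph{Fubini square} of $J$ is the $\sigma$-ideal
\[
J\otimes J=\{Z\subset I\times I:\{\alpha:Z_\alpha\in J^+\}\in J\}.
\]
\end{enumerate}
\end{defi}

\begin{lem}\label{split}
If $\cF\subset J^+$ and $|\cF|<\frakr(J)$, then some $q\in\omega^I$ fully splits every member of $\cF$. Moreover, $\frakr(J)\le\frakl(J)\le\cf(\omega^I,\le)$.
\end{lem}

\begin{proof}
By recursion, choose $Y_n$ that splits $X\setminus\bigcup_{k<n}Y_k$ for all $X\in\cF$. Let $q(i)$ be the least $n$ with $i\in Y_n$, or $0$ if there is none. Then $q$ fully splits every member of $\cF$.

This $q$ is almost bounded on no member of $\cF$, which gives the first inequality. For the second, take a cofinal subset of $\omega^I$ and choose a positive fiber of each of its members.
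\end{proof}

\begin{lem}\label{square}
If $|I|<\frakl(J)$, then $\frakl(J)\le\frakr(J\otimes J)$.
\end{lem}

\begin{proof}
Let $\cF\subset(J\otimes J)^+$ have size less than $\frakl(J)$. The members of $\cF$ have fewer than $\frakl(J)$ sections in total. So there is $h_0\in\omega^I$ that is not almost bounded on any positive section $X_\alpha$ with $X\in\cF$.

Let $X\in\cF$. For each $\alpha$ with $X_\alpha\in J^+$, there is $m$ such that $\{\beta\in X_\alpha:h_0(\beta)\le m\}$ is positive. Since $J$ is a $\sigma$-ideal, there is $m_X\in\omega$ for which the set
\[
P_X=\{\alpha\in I:\{\beta\in X_\alpha:h_0(\beta)\le m_X\}\in J^+\}
\]
is positive. Take $h_1\in\omega^I$ that is not almost bounded on any $P_X$ with $X\in\cF$, and put
\[
Y=\{(\alpha,\beta):h_1(\alpha)<h_0(\beta)\}.
\]

We check that $Y$ splits each $X\in\cF$. By the choice of $h_0$, the section $(X\cap Y)_\alpha$ is positive whenever $X_\alpha$ is. So $X\cap Y$ is positive. The section $(X\setminus Y)_\alpha$ is positive whenever $\alpha\in P_X$ and $h_1(\alpha)\ge m_X$. By the choice of $h_1$, these $\alpha$ form a positive set. So $X\setminus Y$ is positive.
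\end{proof}

\begin{defi}
Let $I_0=\omega_1$, and let $J_0$ be the ideal of countable subsets of $\omega_1$. Put $I_{n+1}=I_n\times I_n$ and $J_{n+1}=J_n\otimes J_n$. Define
\[
\rho=\sup_{n\in\omega}\frakr(J_n).
\]
\end{defi}

The number $\frakr(J_0)$ is the usual $\frakr(\omega_1)$.

\begin{lem}\label{chain}
We have
\[
\aleph_1<\frakr(J_0)\le\frakl(J_0)\le\frakr(J_1)\le\frakl(J_1)\le\dots\le\rho\le\cf(\omega^{\omega_1},\le)\le2^{\aleph_1}.
\]
In particular, if $\cf(\rho)>\omega$, then $\frakr(J_n)=\frakl(J_n)=\rho$ for some $n$.
\end{lem}

\begin{proof}
Given at most $\aleph_1$ uncountable sets, list them in length $\omega_1$ so that each occurs uncountably often. At each step take two new points from the listed set, and put exactly one of them into $Y$. Then $Y$ splits all the sets, so $\aleph_1<\frakr(J_0)$. As $|I_n|=\aleph_1$, the rest follows by induction from Lemmas \ref{split} and \ref{square}.
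\end{proof}

\begin{lem}\label{witness}
For all $n\in\omega$ and $X\in J_n^+$, there is a family $\cR(X)$ of at most $\rho$ positive subsets of $X$ such that every $f\in\omega^{I_n}$ is almost constant on some member of $\cR(X)$.
\end{lem}

\begin{proof}
We first show that for every $X\in J_n^+$ there is an injection $\pi\colon I_n\to X$ such that $Z\in J_n\Leftrightarrow\pi[Z]\in J_n$ for all $Z\subset I_n$. For $n=0$ any injection works. Given $X\in J_{n+1}^+$, take such injections $\pi\colon I_n\to\{\alpha:X_\alpha\in J_n^+\}$ and $\pi_\alpha\colon I_n\to X_{\pi(\alpha)}$. Then $(\alpha,\beta)\mapsto(\pi(\alpha),\pi_\alpha(\beta))$ works for $X$.

These injections copy the families witnessing $\frakl(J_n)$ and $\frakr(J_n)$ into any positive set. Let $\cR_0$ be a witness for $\frakl(J_n)$ that consists of subsets of $X$. Given $\cR_k$, choose inside each of its members a witness for $\frakr(J_n)$, and let $\cR_{k+1}$ be the union of the chosen families. Then $\cR(X)=\bigcup_k\cR_k$ has size at most $\rho$.

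Given $f$, take $X_0\in\cR_0$ and $m$ such that $f\le m$ on $X_0$ outside a member of $J_n$. For $k\le m$, choose $X_{k+1}\in\cR_{k+1}$ with $X_{k+1}\subset X_k$ that is not split by $f^{-1}\{k\}$. For some $k\le m$, the set $f^{-1}\{k\}$ has positive intersection with $X_{m+1}$. It does not split $X_{m+1}$, so $f$ is almost constant on $X_{m+1}$.
\end{proof}

The next lemma adapts an argument that Jech and Prikry \cite{jp} used for $\cf(\omega^{\omega_1},\le)$.

\begin{lem}\label{jump}
If $\cf([\frakc]^{\le\aleph_1})\le\rho$, then $\rho=2^{\aleph_1}$.
\end{lem}

\begin{proof}
The tree $2^{<\omega_1}$ has size $\frakc$. So there is a set $K$ of at most $\rho$ maps from $\omega_1$ to $2^{<\omega_1}$ such that each subset of the tree of size $\aleph_1$ lies in the range of one of them. Fix injections $e_\beta\colon\beta\to\omega$ for $\beta<\omega_1$.

For $x\in2^{\omega_1}$, choose $k_x\in K$ and $H_x\colon\omega_1\to\omega_1$ with $k_x(H_x(\alpha))=x\res\alpha$ for all $\alpha$. Define $f_x\colon I_1\to\omega$ by
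\[
f_x(\alpha,\beta)=\begin{cases}e_\beta(H_x(\alpha))&\text{if }H_x(\alpha)<\beta,\\0&\text{otherwise.}\end{cases}
\]
Choose $X_x\in\cR(I_1)$ on which $f_x$ is almost constant, with value $n_x$.

There are at most $\rho$ triples $(k_x,X_x,n_x)$. Suppose that $x$ and $y$ have the same triple. Then $f_x$ and $f_y$ agree on a $J_1$-positive set. So for uncountably many $\alpha$, there is $\beta$ above $H_x(\alpha)$ and $H_y(\alpha)$ with $e_\beta(H_x(\alpha))=e_\beta(H_y(\alpha))$. For these $\alpha$ we get $H_x(\alpha)=H_y(\alpha)$, and hence $x\res\alpha=y\res\alpha$. Thus $x=y$, and $2^{\aleph_1}\le\rho$.
\end{proof}

\section{$\frakc<\aleph_\omega$ implies $\UKT^{\aleph_1}$}\label{sec:regular}

We now construct response sequences on sets of size $\aleph_1$, and deduce Theorems \ref{main} and \ref{mainzfc}.

\begin{lem}\label{tower}
Let $J$ be a $\sigma$-ideal on a set $I$ of size $\aleph_1$. Suppose that nonempty families $\cF_\delta\subset J^+$ and functions $q_\delta\in\omega^I$, for $\delta<\theta$, satisfy the following.
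\begin{enumerate}
\item If $X\in\cF_\delta$ and $n\in\omega$, then $X\cap q_\delta^{-1}\{n\}$ is positive and belongs to $\cF_\varepsilon$ whenever $\delta<\varepsilon<\theta$.
\item For every $f\in\omega^I$ there is $\delta<\theta$ such that each member of $\cF_\delta$ has a subset in $\cF_\delta$ on which $f$ is almost constant.
\end{enumerate}
Then $I$ carries a response sequence.
\end{lem}

\begin{proof}
Let $\st(f)$ be an ordinal given by (2). Let $F$ and the functions $r_\delta$ be as in Definition \ref{resp}. We may assume $F\neq\varnothing$. List $\st[F]$ as $\delta_1<\dots<\delta_k$, and start with any $X_1\in\cF_{\delta_1}$.

Suppose that $X_j\in\cF_{\delta_j}$ is given. Apply (2) in turn to each $f\in F$ of stage $\delta_j$. We obtain $Y_j\in\cF_{\delta_j}$ with $Y_j\subset X_j$ on which every such $f$ is almost constant, say with value $a(f)$. Now $a$ is defined on all of $F_{\delta_j}$. Put
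\[
X_{j+1}=Y_j\cap q_{\delta_j}^{-1}\{r_{\delta_j}(a\res F_{\delta_j})\}.
\]
By (1), this set is positive, and it belongs to $\cF_{\delta_{j+1}}$ if $j<k$.

Outside a member of $J$, every $i\in X_{k+1}$ satisfies $f(i)=a(f)$ for all $f\in F$. All such $i$ belong to the set \eqref{good}. So that set is positive, and hence uncountable.
\end{proof}

\begin{thm}\label{regular}
If $\rho$ is regular, then $\omega_1$ carries a response sequence.
\end{thm}

\begin{proof}
By Lemma \ref{chain}, fix $m$ with $\frakr(J_m)=\rho$, and put $I=I_m$ and $J=J_m$. For each $X\in J^+$, list the family $\cR(X)$ of Lemma \ref{witness} as $\langle X^\xi:\xi<\rho\rangle$, allowing repetitions.

We define an increasing continuous sequence $\langle\cF_\delta:\delta<\rho\rangle$ with $|\cF_\delta|\le|\delta|+\aleph_0$. Let $\cF_0=\{I\}$. Given $\cF_\delta$, use Lemma \ref{split} to find $q_\delta$ that fully splits all its members, and put
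\[
\cF_{\delta+1}=\cF_\delta\cup\{X\cap q_\delta^{-1}\{n\}:X\in\cF_\delta,\ n\in\omega\}\cup\{X^\xi:X\in\cF_\delta,\ \xi\le\delta\}.
\]
Condition (1) of Lemma \ref{tower} is clear.

To check (2), let $f\in\omega^I$. For each $X\in J^+$, choose $\xi(X)<\rho$ such that $f$ is almost constant on $X^{\xi(X)}$. As $\rho$ is regular, there are $\delta_0<\delta_1<\dots$ below $\rho$ such that $\xi(X)<\delta_{k+1}$ for all $X\in\cF_{\delta_k}$. Put $\delta=\sup_k\delta_k<\rho$. Any $X\in\cF_\delta$ lies in some $\cF_{\delta_k}$, and then $X^{\xi(X)}\in\cF_{\delta_{k+1}+1}\subset\cF_\delta$. So $\delta$ is as required.
\end{proof}

\begin{thm}\label{maximal}
If $\rho=2^{\aleph_1}$, then $\omega_1$ carries a response sequence.
\end{thm}

\begin{proof}
Since $\cf(2^{\aleph_1})>\omega$, we can again fix $I=I_m$ and $J=J_m$ with $\frakr(J)=\rho$. List $\omega^I$ as $\langle f_\delta:\delta<\rho\rangle$. At step $\delta$, put
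\begin{align*}
\cF'_\delta&=\{I\}\cup\{X\cap q_\eta^{-1}\{n\}:\eta<\delta,\ X\in\cF_\eta,\ n\in\omega\},\\
\cF_\delta&=\cF'_\delta\cup\bigl(\{X\cap f_\delta^{-1}\{n\}:X\in\cF'_\delta,\ n\in\omega\}\cap J^+\bigr).
\end{align*}
By induction $|\cF_\delta|\le|\delta|+\aleph_0<\rho$, so we can choose $q_\delta$ that fully splits all members of $\cF_\delta$. Condition (1) of Lemma \ref{tower} holds by construction. Every positive set meets some fiber of $f_\delta$ positively, so $\delta$ witnesses (2) for $f_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainzfc}]
If $\rho$ is regular, then $\UKT^{\aleph_1}$ holds by Theorems \ref{regular} and \ref{iso}. If $\cf([\frakc]^{\le\aleph_1})\le\rho$, then it holds by Lemma \ref{jump} and Theorems \ref{maximal} and \ref{iso}. Finally, $\cf([\frakc]^{\le\aleph_1})\le\frakc^{\aleph_1}=2^{\aleph_1}$.
\end{proof}

The following computation is well known.

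\begin{lem}\label{cover}
Let $\lambda$ be an infinite cardinal. If $\lambda<\aleph_\omega$, or if $\SSH$ holds and $\cf(\lambda)>\omega_1$, then $\cf([\lambda]^{\le\aleph_1})\le\lambda$.
\end{lem}

\begin{proof}
We use induction on $\lambda$. For $\lambda\le\aleph_1$ the cofinality is $1$. Otherwise $\cf(\lambda)>\omega_1$, so
\[
\cf([\lambda]^{\le\aleph_1})\le\sum_{\alpha<\lambda}\cf([\alpha]^{\le\aleph_1}).
\]
Each term is at most $\lambda$. This follows from the induction hypothesis if $|\alpha|$ is regular, and from Fact \ref{ssh} if $|\alpha|$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\frakc<\aleph_\omega$. By Lemma \ref{cover}, $\cf([\frakc]^{\le\aleph_1})\le\frakc$. There is no singular cardinal below $\frakc$, so Theorem \ref{mainzfc} gives $\UKT^{\aleph_1}$.
\end{proof}

\begin{cor}
If $\frakc<\aleph_\omega$, then the least $\kappa$ satisfying $\KT^\kappa$ is $\aleph_0$ or $\aleph_1$. For each $n\ge2$, both values are consistent with $\frakc=\aleph_n$.
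\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{main}. By \cite{gs,goto}, the value is $\aleph_0$ if $\cov(\meager)=\frakc$, and it is not $\aleph_0$ if $\frakd<\cov(\nul)$. These hold after adding $\aleph_n$ Cohen reals and $\aleph_n$ random reals, respectively, to a model of $\CH$.
\end{proof}

\begin{rmk}
By Theorem \ref{mainzfc} and Lemma \ref{chain}, each of the assumptions $\frakr(\omega_1)=2^{\aleph_1}$ and $\cf(\omega^{\omega_1},\le)<\aleph_\omega$ also implies $\UKT^{\aleph_1}$, whatever the size of $\frakc$.
\end{rmk}

\section{$\UKT^\kappa$ when $\rho$ is singular}

For singular $\rho$, the closure argument of Theorem \ref{regular} is not available at length $\rho$. We run it at length $\rho^+$ instead, on a disjoint union of $\cf(\rho)$ sets of size $\aleph_1$.

\begin{thm}\label{singular}
Suppose that $\rho$ is singular, $\tau=\cf(\rho)$ and $\cf([\rho]^{\le\tau})\le\rho^+$. Then a set of size $\max\{\tau,\aleph_1\}$ carries a response sequence.
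\end{thm}

\begin{proof}
Take increasing cardinals $\langle\rho_s:s<\tau\rangle$ that are cofinal in $\rho$, with $\tau\le\rho_0$. For each $s$, choose $n(s)$ with $\frakr(J_{n(s)})>\rho_s$. Let $(I^s,J^s)$ be a copy of $(I_{n(s)},J_{n(s)})$, with the sets $I^s$ pairwise disjoint, and put $I=\bigcup_{s<\tau}I^s$. In this proof, a \emph{positive set} is a $J^s$-positive subset of some $I^s$. The terms ``almost constant'' and ``fully splits'' refer to that $J^s$.

A \emph{cell} is a family of at most $\tau$ positive sets that contains a subset of $I^s$ for every $s<\tau$. A cell $\cY$ \emph{decides $f\in\omega^I$ below} a cell $\cX$ if every member of $\cX$ has a subset in $\cY$ on which $f$ is almost constant.

Let $\cX$ be a cell. The set $R=\bigcup_{X\in\cX}\cR(X)$ has size at most $\rho$. By Lemma \ref{witness}, for each $f$ some cell contained in $R$ decides $f$ below $\cX$. Every superset of that cell in $[R]^{\le\tau}$ is a cell that does the same. Since $\cf([R]^{\le\tau})\le\rho^+$, we can fix cells $\langle\cX^\xi:\xi<\rho^+\rangle$ such that each $f\in\omega^I$ is decided below $\cX$ by one of them.

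\medskip
\noindent(\textit{Construction}) We define an increasing continuous sequence $\langle\cC_\delta:\delta<\rho^+\rangle$ of sets of cells, with $|\cC_\delta|\le\rho$, and functions $q_\delta\in\omega^I$. Let $\cC_0$ consist of the single cell $\{I^s:s<\tau\}$.

Given $\cC_\delta$, write it as an increasing union of sets $\cC_{\delta,s}$ for $s<\tau$, with $|\cC_{\delta,s}|\le\rho_s$. The cells in $\cC_{\delta,s}$ have at most $\rho_s<\frakr(J^s)$ members in total. By Lemma \ref{split}, we can choose $q_\delta\res I^s$ so that it fully splits all those members that lie in $I^s$. It follows that
\begin{equation}\label{eventual}
\parbox{0.8\textwidth}{for every $\cY\in\cC_\delta$ and all sufficiently large $s<\tau$, the function $q_\delta$ fully splits every member of $\cY$ that is contained in $I^s$.}\tag{$**$}
\end{equation}
For a cell $\cY$, let $\cY/q_\delta$ be the cell of all positive sets of the form $Y\cap q_\delta^{-1}\{n\}$, with $Y\in\cY$ and $n\in\omega$. Put
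\[
\cC_{\delta+1}=\cC_\delta\cup\{\cY/q_\delta:\cY\in\cC_\delta\}\cup\{\cX^\xi:\cX\in\cC_\delta,\ \xi\le\delta\}.
\]

\medskip
\noindent(\textit{Stages}) Let $f\in\omega^I$. For each cell $\cX$, choose $\xi(\cX)$ such that $\cX^{\xi(\cX)}$ decides $f$ below $\cX$. Since $\rho^+$ is regular and $|\cC_\delta|\le\rho$, closing off in $\omega$ steps gives a limit ordinal $\delta<\rho^+$ with $\xi(\cX)<\delta$ for all $\cX\in\cC_\delta$. Let $\st(f)$ be such an ordinal. Then for each $\cX\in\cC_{\st(f)}$, some cell in $\cC_{\st(f)}$ decides $f$ below $\cX$.

\medskip
\noindent(\textit{Verification}) Let $F\ne\varnothing$ and the functions $r_\delta$ be as in Definition \ref{resp}, and list $\st[F]$ as $\delta_1<\dots<\delta_k$. We first choose cells. Start with any $\cX_1\in\cC_{\delta_1}$. Given $\cX_j\in\cC_{\delta_j}$, decide the functions in $F$ of stage $\delta_j$ one after another. We obtain $\cY_j\in\cC_{\delta_j}$ such that every member of $\cX_j$ has a subset in $\cY_j$ on which all these functions are almost constant. Put $\cX_{j+1}=\cY_j/q_{\delta_j}$. This cell belongs to $\cC_{\delta_{j+1}}$ if $j<k$.

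Now fix any $s$ that is large enough for \eqref{eventual} to apply to $\cY_j$ and $q_{\delta_j}$ for all $j\le k$. Take $X_1\in\cX_1$ with $X_1\subset I^s$. Given $X_j\in\cX_j$, take a subset $Y_j\in\cY_j$ of $X_j$ on which each $f\in F$ of stage $\delta_j$ is almost constant, with value $a(f)$. Put
\[
X_{j+1}=Y_j\cap q_{\delta_j}^{-1}\{r_{\delta_j}(a\res F_{\delta_j})\}.
\]
By the choice of $s$, this set is positive, so it belongs to $\cX_{j+1}$.

As in Lemma \ref{tower}, the set \eqref{good} contains $X_{k+1}$ up to a member of $J^s$. So it meets $I^s$ in $\aleph_1$ points for all large $s<\tau$. Its size is therefore $\max\{\tau,\aleph_1\}=|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainssh}]
If $\omega_1$ carries a response sequence, then all the statements hold with $\kappa=\aleph_1$ by Theorem \ref{iso}. So suppose that it does not. By Theorems \ref{regular} and \ref{maximal} and Lemma \ref{jump}, $\rho$ is singular and $\rho<\cf([\frakc]^{\le\aleph_1})$.

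Put $\kappa=\cf(\rho)$. By Fact \ref{ssh} and Theorem \ref{singular}, a set of size $\max\{\kappa,\aleph_1\}$ carries a response sequence. Hence $\kappa\ge\aleph_2$, and $\UKT^\kappa$ holds.

If $\frakc\le\rho$, then Lemma \ref{cover} gives $\cf([\frakc]^{\le\aleph_1})\le\cf([\rho]^{\le\aleph_1})\le\rho$, a contradiction. So $\rho<\frakc$. A singular cardinal of cofinality $\kappa$ is at least $\aleph_\kappa$, and therefore
\[
\aleph_{\omega_2}\le\aleph_\kappa\le\rho<\frakc.
\]
In particular $\kappa<\frakc$, and this case cannot occur when $\frakc\le\aleph_{\omega_2}$.
\end{proof}

\section{Open questions}

\begin{question}
\begin{enumerate}
\item Is $\KT^{\aleph_1}$ provable in $\ZFC$? In a model where it fails, $\frakc>\aleph_\omega$ and $\rho$ is a singular cardinal below $2^{\aleph_1}$.
\item Does $\neg\CH$ imply $\KT^\kappa$ for some $\kappa<\frakc$, without the assumption of $\SSH$?
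\end{enumerate}
\end{question}

\end{document}
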